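\documentclass[reqno]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{enumerate}
\allowdisplaybreaks

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{qst}[thm]{Question}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\Zoll}{\mathcal{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Leg}{\mathsf{P}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[On the threshold of rigidity for Zoll magnetic systems]{On the threshold of rigidity\\ for Zoll magnetic systems}
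\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{37J39, 53C22, 53C24, 53C28}
\keywords{Magnetic flows, Zoll systems, twistor spaces, pseudoconcavity}

\begin{abstract}
We prove that a smooth magnetic system on the two-sphere, with magnetic field not identically zero, which is Zoll on infinitely many energy levels consists of a round metric and a constant magnetic function. Nothing is assumed about the position of these levels, and explicit examples show that no finite number of them suffices. We also prove that a single Zoll level forces constant curvature and a constant magnetic function as soon as its orbits have a common period. This holds on every closed oriented surface of positive genus, and on the sphere for non-zero magnetic functions which do not change sign.
\end{abstract}

\maketitle

%%%%%%%%%%%
\section{Introduction}

Throughout the paper $\Sigma$ is a closed, connected, oriented surface, and all data are of class $C^\infty$. A \textit{magnetic system} $(g,f)$ consists of a Riemannian metric $g$, with area form $\mu_g$ and curvature $K$, and of a real function $f$ on $\Sigma$. Its trajectories, the $(g,f)$-\textit{geodesics}, are the unit speed solutions of
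\begin{equation}
\nabla_{\dot\gamma}\dot\gamma=f(\gamma)\,\dot\gamma^\perp,
\label{motion}
\end{equation}
where $\perp$ is the positive rotation by a right angle. Their tangent lifts are the orbits of a flow on the unit tangent bundle $\pi:S\Sigma\to\Sigma$. A charged particle moving with speed $1/\lambda$ in the magnetic field $f\mu_g$ travels along a $(g,\lambda f)$-geodesic. Thus $\lambda>0$ labels the energy levels of one Hamiltonian system, and large values of $\lambda$ correspond to low energies.

\begin{dfn}
The system $(g,f)$ is \textit{Zoll} if the orbits of its flow are those of a smooth free circle action on $S\Sigma$. It is \textit{isochronous} if it is Zoll and all orbits have the same minimal period, and \textit{trivial} if $K$ and $f$ are constant. We set
$$\Zoll(g,f):=\{\lambda>0\ |\ (g,\lambda f)\ \text{is Zoll}\}.$$
\end{dfn}

\begin{rmk}
Trivial systems with $K+f^2>0$ are isochronous, and so are the systems $(g,0)$ with $g$ a Zoll metric on $S^2$; see \cite{Besse,Guillemin}. For a general Zoll system the quantity shared by all orbits is not the length but the action, that is, the length minus the enclosed magnetic flux.\qed
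\end{rmk}

At a single energy the Zoll condition is flexible. Non-trivial examples on the two-torus were found by Asselle and Benedetti \cite{AB1} and by Asselle, Benedetti and Berti \cite{ABB}, and Bohr and Paternain \cite{BP2} recently produced infinite dimensional families in every genus.

The study of systems which are Zoll at many energies was started by Asselle and Lange \cite{AL}. They proved that a system on the torus is trivial if $\Zoll(g,f)$ accumulates at both $0$ and $+\infty$, and that a system in higher genus is trivial if $\Zoll(g,f)$ accumulates at the parameter given by the Ma\~n\'e critical value. For the sphere they conjectured that $\Zoll(g,f)=(0,+\infty)$ forces triviality (Conjecture (Z), in which $f\equiv0$ has to be excluded). Asselle and Benedetti \cite{AB2} confirmed this by means of a normal form for strong magnetic fields: on any surface, a system with $f\not\equiv 0$ is trivial if $\Zoll(g,f)$ is unbounded. Related results at low energy are in \cite{KP} for surfaces of revolution and in \cite{BBS} for higher dimensions.

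Away from low energies much less is known on the sphere. If $\Zoll(g,f)$ accumulates at $0$, then by \cite[Sections 4 and 5]{AL} the metric has neither non-degenerate closed geodesics nor stable waists, which rules out no Zoll metric. To our knowledge, rigidity was open even if $\Zoll(g,f)$ contains an interval. Some caution is suggested by the torus, where there are non-trivial systems for which $\Zoll(g,f)$ contains a sequence tending to $0$; see \cite[Theorem 1.11]{AB2}. The general problem was raised in \cite[Question 1.5]{AL} and again in \cite{AB2}.

\begin{qst}
\label{qst:threshold}
How large does $\Zoll(g,f)$ have to be in order to force $(g,f)$ to be trivial? Does the answer depend on the surface?
\end{qst}

Our main result settles this for the sphere in terms of the cardinality of $\Zoll(g,f)$.

\begin{thm}
\label{thm:main}
Let $(g,f)$ be a magnetic system on $S^2$ with $f\not\equiv0$. If $\Zoll(g,f)$ is infinite, then $g$ has constant curvature and $f$ is constant.
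\end{thm}

\begin{thm}
\label{thm:examples}
For every $n\in\N$ there are non-trivial real-analytic magnetic systems $(g,f)$ on $S^2$, with $f>0$ and arbitrarily $C^\infty$-close to a trivial one, such that $\Zoll(g,f)$ has exactly $n$ elements.
\end{thm}

Theorem \ref{thm:main} requires no symmetry, no smallness, and no condition on the sign of $f$ or $K$. It applies in particular to sequences $\lambda_n\downarrow0$: on a Zoll sphere which is not round, every non-zero magnetic field destroys the Zoll property at all sufficiently high energies. Since the theorem fails on the torus, the threshold in Question \ref{qst:threshold} does depend on the surface.

The proof shows that a finite accumulation point of $\Zoll(g,f)$ forces $(g,\lambda f)$ to be Zoll for \textit{all} $\lambda$, so that \cite{AB2} applies. This is a statement of analytic continuation in $\lambda$. The difficulty is that for smooth $g$ and $f$ the flow is not analytic in $\lambda$, so that a return map might well agree with the identity on one side of a parameter value only. We proceed as follows.

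\begin{itemize}
\item Following \cite{BP1,BP2}, we encode the flow in a complex structure on the unit disk bundle. This structure does depend holomorphically on $\lambda$. In Section \ref{section:2} we show that for every Zoll system on $S^2$ it compactifies to a smooth quadric, whose affine coordinates give three complex first integrals.
\item In Section \ref{section:3} we prove that for $\lambda$ near a Zoll value the disk bundle is strictly pseudoconcave. As a consequence, the existence of the three integrals is an analytic condition on $\lambda$, and it implies the Zoll property. Hence a Zoll value is either isolated or interior.
\item In Section \ref{section:4} we show that a limit of Zoll values is a Zoll value, and we conclude.
\end{itemize}

The examples of Theorem \ref{thm:examples} are built in Section \ref{section:5} from Legendre polynomials. They are modelled on the flat tori of \cite{AB1,AB2}, which are governed by a Bessel function.

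The limit systems found in Section \ref{section:4} are isochronous. Finally, in Section \ref{section:6} we show that this property is rigid by itself, although it only involves one energy level.

\begin{thm}
\label{thm:iso}
Let $(g,f)$ be an isochronous magnetic system on $\Sigma$. If $\Sigma=S^2$, assume that $f\not\equiv0$ and that $f$ does not change sign. Then $g$ has constant curvature and $f$ is constant.
\end{thm}

Thus, under these assumptions, Zoll's metrics have no magnetic counterpart with a periodic flow. We have not been able to remove the sign condition, which plays no role in Theorem \ref{thm:main}.

\begin{qst}
Is there an isochronous magnetic system on $S^2$ whose magnetic function changes sign?
\end{qst}

%%%%%%%%%%%
\section{Zoll magnetic systems on $S^2$ and the complex quadric}
\label{section:2}

In this section we attach to every Zoll system on the sphere three complex first integrals, which take the place of the angular momenta of a trivial system. We begin with some notation, valid on any surface.

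Let $X$ be the geodesic vector field on $S\Sigma$, let $V$ generate the rotation of the fibres, and set $H:=[V,X]$. Then $[V,H]=-X$ and $[X,H]=KV$, and the coframe $\alpha,\beta,\psi$ dual to $X,H,V$ satisfies
$$\diff\alpha=\psi\wedge\beta,\qquad \diff\beta=-\psi\wedge\alpha,\qquad \diff\psi=-K\alpha\wedge\beta,\qquad \alpha\wedge\beta=\pi^*\mu_g.$$
The flow of \eqref{motion} is generated by $F:=X+fV$, and
\begin{equation}
[F,V]=-H,\qquad [F,H]=\K V-fF,\qquad \text{where}\ \ \K:=K+f^2-Hf.
\label{brackets}
\end{equation}
A dot denotes the derivative along $F$. The flow preserves the volume form $\nu:=\alpha\wedge\beta\wedge\psi$ and the closed two-form
$$\omega:=\iota_F\nu=\pi^*(f\mu_g)-\diff\alpha.$$
If $(g,f)$ is Zoll, we denote by $p:S\Sigma\to P$ the projection to the space of orbits, and by $\ell$ the minimal period, which is a smooth function on $P$ or on $S\Sigma$. We have $\omega=p^*\omega_P$ for an area form $\omega_P$, which orients $P$. For a one-form $\tau$ on $S\Sigma$ and a two-form $\eta$ on $P$, Fubini's theorem gives
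\begin{equation}
\int_{S\Sigma}\tau\wedge p^*\eta=\int_P\Big(\int_\gamma\tau\Big)\eta,\qquad\text{and so}\qquad \int_{S\Sigma}\tau(F)\,\nu=\int_P\Big(\int_\gamma\tau\Big)\omega_P.
\label{fubini}
\end{equation}

We next recall the transport twistor space of Bohr and Paternain \cite{BP1,BP2}. Let $D\subset T\Sigma$ be the open unit disk bundle and $\Delta$ its zero section. We identify $S\Sigma\times[0,+\infty)$ with $\overline D\setminus\Delta$ by $(v,s)\mapsto e^{-s}v$ and consider the commuting complex vector fields
$$T:=V+i\partial_s,\qquad L:=\cosh s\,X+i\sinh s\,H+fV.$$
In a positive isothermal chart write $g=e^{2\sigma}|\diff z|^2$, and use $w:=e^\sigma\diff z(v)$ as fibre coordinate. Then $T=-2i\bar w\partial_{\bar w}$, and modulo $\partial_{\bar w}$ the field $e^\sigma wL$ equals
\begin{equation}
\Xi:=\partial_{\bar z}+w^2\partial_z+\big(\sigma_{\bar z}+ie^\sigma fw-\sigma_zw^2\big)w\,\partial_w.
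\label{Xi}
\end{equation}
The fields $\Xi$ and $\partial_{\bar w}$ commute, and together with their conjugates they form a frame for $|w|<1$. Therefore they span the $(0,1)$-bundle of a complex structure on $D$, for which $\Delta$ and the fibres are complex curves. At $s=0$ we have $L=F$. Hence a holomorphic function which is smooth up to $S\Sigma$ restricts there to a first integral.

The closed form
$$\Upsilon:=\pi^*(f\mu_g)-\diff\alpha_s,\qquad \alpha_s:=\cosh s\,\alpha+i\sinh s\,\beta=\tfrac12e^\sigma\big(w^{-1}\diff z+w\,\diff\bar z\big),$$
restricts to $\omega$ on $S\Sigma$. The structure equations give
$$\Upsilon=(\cosh s\,\beta-i\sinh s\,\alpha)\wedge(\psi+i\,\diff s-f\alpha_s),$$
and both factors annihilate $T$ and $L$. Thus $\Upsilon$ has no zeros on $\overline D\setminus\Delta$ and is a holomorphic two-form on $D\setminus\Delta$. Since $w^2\Upsilon=\frac12e^\sigma\diff w\wedge\diff z+O(w)$, it has a pole of order exactly two along $\Delta$.

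For a connected open neighborhood $U\subset D$ of $\Delta$, let $\E(U)$ be the space of holomorphic functions on $U\setminus\Delta$ with at most a simple pole along $\Delta$. Finally, in $\C^3$ we set
\begin{align*}
Q&:=\{(\zeta^1)^2+(\zeta^2)^2+(\zeta^3)^2=1\},\\
\Omega&:=\zeta^1\diff\zeta^2\wedge\diff\zeta^3+\zeta^2\diff\zeta^3\wedge\diff\zeta^1+\zeta^3\diff\zeta^1\wedge\diff\zeta^2.
\end{align*}

\begin{prop}
\label{prop:quadric}
Let $(g,f)$ be a Zoll magnetic system on $S^2$. Then there is a smooth map $N=(N^1,N^2,N^3):\overline D\setminus\Delta\to Q$ such that:
\begin{enumerate}[a)]
\item The functions $1,N^1,N^2,N^3$ form a basis of $\E(U)$ for every $U$ as above.
\item No non-trivial linear combination of $N^1,N^2,N^3$ is bounded near a point of $\Delta$.
\item $N^*\Omega=c\,\Upsilon$ for a constant $c\neq0$.
\end{enumerate}
\end{prop}

The proof consists in collapsing the orbits in $\partial D=SS^2$ to points. This idea is due to LeBrun and Mason \cite{LM1,LM2}, who used it for Zoll metrics and Zoll projective structures. In \cite{BP2} the blow-down and the form $\Upsilon$ are described for the trivial magnetic systems and for the deformations constructed there. We need the statement for an arbitrary Zoll system.

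\begin{lem}
\label{lem:blowdown}
Let $(g,f)$ be a Zoll magnetic system on $S^2$. There are a compact complex surface $Z$, containing $P$ as a smooth real submanifold, and a smooth map $B:\overline D\to Z$ which equals $p$ on $SS^2$ and maps $D$ biholomorphically onto $Z\setminus P$. The form $\Upsilon$ extends across $P$ as a holomorphic form without zeros.
\end{lem}

\begin{proof}
The surface $P$ is orientable, and $\pi_1(P)$ is a quotient of $\pi_1(SS^2)=\Z_2$. We may therefore identify $P$ with the unit sphere $Q\cap\R^3$. Set $J:=Vp:SS^2\to\R^3$. From $Fp=0$ and \eqref{brackets} we get
\begin{equation}
\dot J=-Hp,\qquad \ddot J+\K J=0.
\label{jacobi}
\end{equation}
As $p$ is a submersion, $J$ and $\dot J$ form a basis of $T_pP$. Hence $J/|J|$ turns with non-zero speed along each orbit, and
$$\Gamma:=(p,J/|J|):SS^2\to SP$$
is a local diffeomorphism. It is a covering between manifolds with fundamental group $\Z_2$, and thus a diffeomorphism.

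Call a smooth function or form on $SS^2\times[0,\delta)$ \textit{flat} if it vanishes to infinite order at $s=0$. If $Tu$ is flat, then the Taylor series of $u$ at $s=0$ is $\sum_k(is)^kV^ku(\cdot,0)/k!$. If in addition $u(\cdot,0)=0$, then $u$ is flat. By Borel's lemma there is a smooth $\hat p:SS^2\times[0,\delta)\to\C^3$ with Taylor series $\sum_k(is)^kV^kp/k!$, so that $T\hat p$ is flat. The previous observation applies to $\hat p\cdot\hat p-1$ and, since $[T,L]=0$, to $L\hat p$. Both are therefore flat. Dividing by $(\hat p\cdot\hat p)^{1/2}$ and shrinking $\delta$, we can assume that $\hat p$ takes values in $Q$.

The map $SP\times[0,+\infty)\to Q$, $((a,e),t)\mapsto a\cosh t+ie\sinh t$, defines polar coordinates around $P$. Since $\im\hat p=s(J+O(s))$, the map $\hat p$ lifts to a smooth map into $SP\times[0,+\infty)$, which on $\{s=0\}$ equals $\Gamma$ and satisfies $\partial_st=|J|>0$. The lift is thus a diffeomorphism between neighborhoods of the boundaries. We use $\hat p$ to glue $D$ to a small neighborhood of $P$ in $Q$, and obtain a closed smooth four-manifold $Z$ and the smooth map $B$.

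We claim that the complex structure of $D=Z\setminus P$ extends smoothly across $P$. Near a point of $P$, two of the coordinates of $\C^3$, say $\zeta^1$ and $\zeta^2$, form a chart of $Q$. Let $\diff\zeta^j=\partial\zeta^j+\bar\partial\zeta^j$ be the splitting with respect to the complex structure of $D$. The functions $T\zeta^j$ and $L\zeta^j$ are flat, and the coframe dual to $T,L,\bar T,\bar L$ becomes smooth up to $s=0$ after multiplication by $s$. Hence $\bar\partial\zeta^j$ is flat. A form which is flat in polar coordinates descends to a smooth form vanishing along $P$. So $\partial\zeta^1$ and $\partial\zeta^2$ are smooth on $Z$ and agree with $\diff\zeta^1$ and $\diff\zeta^2$ at the points of $P$, which proves the claim. The extended structure is integrable by continuity, and $Z$ is a complex surface by the Newlander--Nirenberg theorem.

Write $\partial\zeta^1\wedge\partial\zeta^2=k\Upsilon$. The function $k$ is smooth up to $s=0$, because $\Upsilon$ has no zeros there. Restricting to $SS^2$ we find $p^*(\diff\zeta^1\wedge\diff\zeta^2)=k\,p^*\omega_P$, so that on $SS^2$ the function $k$ is non-zero and constant along the orbits. Hence $\Upsilon$ extends continuously and without zeros across $P$. A continuous form which is closed outside a submanifold of real codimension two is closed as a current. Being of type $(2,0)$, the extension is holomorphic.
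\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:quadric}]
By Lemma \ref{lem:blowdown}, $-2\Delta$ is a canonical divisor of $Z$. As $\Delta$ is a smooth rational curve, the adjunction formula gives $\Delta\cdot\Delta=2$. A compact complex surface containing a curve of positive self-intersection is projective \cite[Chapter IV]{BHPV}.

No compact curve $C\subset Z$ is disjoint from $\Delta$. Indeed, $Z\setminus\Delta$ deformation retracts onto $P$, so that $C$ would be homologous to $kP$ for some $k\in\Z$. From $0=\int_C\Upsilon=k\int_P\omega_P$ we would get $k=0$, whereas no curve in a projective surface is null-homologous. By Nakai's criterion $\Delta$ is ample. According to Kobayashi and Ochiai \cite{KO}, a compact complex surface whose first Chern class is twice an ample class is a smooth quadric in $\C P^3$. Then $\Delta$ has bidegree $(1,1)$, that is, it is a smooth plane section. In suitable affine coordinates we therefore have $Z\setminus\Delta=Q$, and we let $N$ be the map $B$ written in these coordinates. (In them, $P$ is in general no longer the real sphere.) The forms $\Omega|_Q$ and $\Upsilon$ have the same divisor, and c) follows.

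The polar part of an element of $\E(U)$ is a holomorphic section of the normal bundle of $\Delta$, which has degree two. The polar parts of $N^1,N^2,N^3$ form a basis of the three-dimensional space of such sections, and this gives b). Let $u\in\E(U)$. After subtracting a combination of $1,N^1,N^2,N^3$, we can assume that $u$ is holomorphic on $U$ and vanishes on $\Delta$. If $u\not\equiv0$, its leading Taylor coefficient along $\Delta$ is a non-zero section of a line bundle of negative degree. This is impossible, and a) is proved.
\end{proof}

%%%%%%%%%%%
\section{Persistence of the Zoll property near an accumulation point}
\label{section:3}

We now fix a magnetic system $(g,f)$ on $S^2$ and let $\lambda$ range over all of $\R$. A subscript $\lambda$ marks the objects associated with $(g,\lambda f)$. The goal of this section is the following continuation principle.

\begin{prop}
\label{prop:open}
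Suppose that $(g,\lambda f)$ is Zoll for $\lambda=\lambda_*$ and for a sequence $\lambda_n\to\lambda_*$ with $\lambda_n\neq\lambda_*$. Then it is Zoll for all real $\lambda$ close to $\lambda_*$.
\end{prop}

Let $p$, $J$, $N$ and $c$ be as in Section \ref{section:2} for the system $(g,\lambda_*f)$, and set $b:=|J|>0$. By \eqref{jacobi}, for $\lambda=\lambda_*$ we have
$$\ddot b+\K b=b^{-3}\big(|J|^2|\dot J|^2-(J\cdot\dot J)^2\big)>0.$$
Hence there is a compact interval $I$, with $\lambda_*$ in its interior, such that
\begin{equation}
F_\lambda^2b+\K_\lambda b>0\quad\text{on}\ SS^2,\qquad\forall\,\lambda\in I.
\label{positive}
\end{equation}
We set $\varrho:=sb$ and $D_\epsilon:=\{\varrho>\epsilon\}\cup\Delta$. The function $\varrho$ does not depend on $\lambda$ and has no critical points, and the connected neighborhoods $D_\epsilon$ of $\Delta$ exhaust $D$ as $\epsilon\downarrow0$. We first show that they are strictly pseudoconcave.

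\begin{lem}
\label{lem:levi}
There is $\epsilon_0>0$ such that, for all $\lambda\in I$ and $\epsilon\in(0,\epsilon_0)$, the Levi form of $\varrho$ is positive on the complex tangent lines of $\{\varrho=\epsilon\}$.
\end{lem}

\begin{proof}
We omit the subscript $\lambda$. The symbol $O(s^k)$ stands for $s^k$ times a function or vector field which is smooth up to $s=0$, also in $\lambda\in I$. Since $T\varrho=ib+sVb$ and $L\varrho=sLb$, the $(0,1)$-field
$$W:=L-\frac{L\varrho}{T\varrho}\,T=F-sr\,\partial_s+is\,Y+O(s^2),\qquad r:=\dot b/b,\quad Y:=H+rV,$$
is tangent to the level sets of $\varrho$. Using \eqref{brackets} we compute
$$[\bar W,W]=2i\,[F-sr\partial_s,\,sY]+O(s^2)=2is\big((\K+\dot r+r^2)V-2rY-\lambda fF\big)+O(s^2).$$
The form $\bar\partial\varrho$ vanishes on $W$, $\bar W$ and $\bar T$, and takes the value $T\varrho$ on $T$. As $\re W$, $s^{-1}\im W$, $V$, $\partial_s$ is a frame up to $s=0$, this form is smooth up to $s=0$, and
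$$\bar\partial\varrho(F)=O(s),\qquad\bar\partial\varrho(Y)=O(s),\qquad\bar\partial\varrho(V)=\tfrac i2b+O(s).$$
Since $\dot r+r^2=\ddot b/b$, we obtain
$$\partial\bar\partial\varrho(\bar W,W)=-\bar\partial\varrho([\bar W,W])=s\,(\ddot b+\K b)+O(s^2),$$
and \eqref{positive} gives the claim.
\end{proof}

Pseudoconcavity lets us extend holomorphic functions to the boundary, whether or not the system is Zoll. For the use of wave front sets in the study of fibrewise holomorphic invariant distributions compare \cite{BLP}.

\begin{lem}
\label{lem:extension}
Let $\lambda\in I$ and $0<\epsilon_1<\epsilon_2<\epsilon_0$. Every function $u$ on $\{\epsilon_1<\varrho<\epsilon_2\}$ which is holomorphic with respect to $(g,\lambda f)$ extends holomorphically to $\{0<\varrho<\epsilon_2\}$. The extension has the same image as $u$ and is smooth up to $SS^2$.
\end{lem}

\begin{proof}
Suppose that $u$ is defined on $\{\epsilon<\varrho<\epsilon_2\}$ with $\epsilon>0$. By Lemma \ref{lem:levi} and the Hartogs--Levi extension theorem, $u$ extends to a neighborhood of each point of $\{\varrho=\epsilon\}$. We take these neighborhoods to be products of an open subset of $SS^2$ with an interval in the variable $\varrho$. Then every component of the intersection of two of them meets $\{\varrho>\epsilon\}$, so that the local extensions agree. By compactness $\epsilon$ can be decreased, and hence $u$ extends to $\{0<\varrho<\epsilon_2\}$. If $u$ omits a value $a$, then $1/(u-a)$ extends as well, so that the extension omits $a$. Applying this to a smaller shell, we see that $u$ is bounded on $SS^2\times(0,\delta]$ for some $\delta>0$.

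The equation $Tu=0$ says that the Fourier expansion of $u$ along the fibres has the form
$$u(\cdot,s)=\sum_{k\in\Z}e^{-ks}u_k,\qquad Vu_k=iku_k.$$
As $u$ is bounded, $u(\cdot,s)$ converges in $L^2$ to $u^0:=\sum_ku_k$ for $s\downarrow0$, and $\|u_k\|_{L^2}$ decays exponentially for $k\to-\infty$. The decay implies that each covector $\xi$ in the wave front set of $u^0$ satisfies $\xi(V)\geq0$. Moreover, $L_\lambda u=0$ gives $F_\lambda u^0=0$ in the sense of distributions. Hence the wave front set is invariant under the flow and contained in $\{\xi(F_\lambda)=0\}$; see \cite[Theorems 8.2.4 and 8.3.1]{Hormander}.

Assume that it contains a covector $\xi\neq0$. Let $\xi_t$ be its transport by the flow and $j(t):=\xi_t(V)$, so that $j\geq0$. For every vector field $Y$ we have $\frac{\diff}{\diff t}\xi_t(Y)=\xi_t([F_\lambda,Y])$. Thus \eqref{brackets} yields $\frac{\diff j}{\diff t}=-\xi_t(H)$ and $\frac{\diff^2j}{\diff t^2}=-\K_\lambda j$. In particular $j\not\equiv0$, and
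$$\frac{\diff}{\diff t}\Big(b^2\frac{\diff}{\diff t}\frac jb\Big)=-j\,(F_\lambda^2b+\K_\lambda b).$$
By \eqref{positive}, $j/b$ is a non-negative, concave and non-constant function of the variable $\int b^{-2}\diff t$, which ranges over $\R$. No such function exists. Therefore $u^0$ is smooth, and so $\sum_{k\geq0}e^{-ks}u_k$ is smooth up to $s=0$. The same holds for the sum over $k<0$, because $u(\cdot,\delta)$ is smooth.
\end{proof}

The sequence $\lambda_n$ enters in the next lemma. The use of polydisks in its proof goes back to Andreotti's finiteness theorems for pseudoconcave spaces \cite{Andreotti}. For related stability questions on pseudoconcave surfaces see Epstein and Henkin \cite{EH}.

\begin{lem}
\label{lem:analytic}
Let $\epsilon\in(0,\epsilon_0)$. Under the assumptions of Proposition \ref{prop:open}, for all $\lambda$ close to $\lambda_*$ there is $N_\lambda\in\E_\lambda(D_\epsilon)^3$, and $N_\lambda\to N$ in $C^1_{\mathrm{loc}}(D_\epsilon\setminus\Delta)$ as $\lambda\to\lambda_*$.
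\end{lem}

\begin{proof}
The field $\Xi_\lambda$ in \eqref{Xi} is defined for complex $\lambda$, and the commuting fields $\Xi_\lambda,\partial_{\bar w},\partial_{\bar\lambda}$ span the $(0,1)$-bundle of a complex structure on $D\times\C$. The function $\lambda$ is holomorphic, and $\Delta\times\C$ is a complex hypersurface. Let $M:=\overline{D_\epsilon}$, a compact subset of $D$. For $x\in M$ we take holomorphic coordinates $(z^1,z^2,\lambda)$ near $(x,\lambda_*)$ and write $z_\lambda:=z(\cdot,\lambda)$. We arrange that:
\begin{enumerate}[i)]
\item $z_{\lambda_*}(x)=0$, and the image of $z_{\lambda_*}$ contains the closed bidisk of radius $2$.
\item If $x\notin\Delta$, the chart does not meet $\Delta\times\C$, and we set $m_\lambda:=1$. If $x\in\Delta$, then $\Delta\times\C$ is given by $z^2=0$, and we set $m_\lambda:=z^2_\lambda$.
\item The torus $\T_x:=\{|z^1_{\lambda_*}|=|z^2_{\lambda_*}|=1\}$ lies in $D_\epsilon\setminus\Delta$.
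\end{enumerate}
Only iii) for $x\in\partial M$ needs an explanation. Take the Levi polynomial of $\varrho$ at $x$ as second coordinate. By Lemma \ref{lem:levi}, small circles around $x$ in the curve $\{z^2_{\lambda_*}=0\}$ lie in $D_\epsilon$. So does a sufficiently thin torus around one of them, and it remains to rescale the two coordinates.

Finitely many of the bidisks $\{|z^1_{\lambda_*}|,|z^2_{\lambda_*}|<\frac12\}$ cover $M$. Call them $U_j$, and call the corresponding tori $\T_j$. Let $\mathcal B$ be the Banach space of continuous functions on $M\setminus\Delta$ for which $\sup|v|\,|u(v)|$ is finite, where $|v|$ is the length of $v\in D$. Define $\mathcal B_j$ in the same way with $M\cap U_j$ in place of $M$. For $u\in\mathcal B$, $y\in U_j\setminus\Delta$ and complex $\lambda$ near $\lambda_*$ set, in the $j$-th chart,
$$C^j_\lambda u(y):=\frac1{(2\pi i)^2\,m_\lambda(y)}\int_{\T_j}\frac{m_\lambda u\ \diff z^1_\lambda\wedge\diff z^2_\lambda}{(z^1_\lambda-z^1_\lambda(y))(z^2_\lambda-z^2_\lambda(y))}.$$
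This makes sense because of iii). The torus does not depend on $\lambda$, and both the integral kernel and the factor $|y|/m_\lambda(y)$ are uniformly bounded and holomorphic in $\lambda$. Thus $C^j_\lambda:\mathcal B\to\mathcal B_j$ is a holomorphic family of bounded operators. They are compact by the Arzel\`a--Ascoli theorem, since all derivatives of $m_\lambda C^j_\lambda u$ on $\overline U_j$ are controlled by the norm of $u$. Consider
$$\mathcal A_\lambda:\mathcal B\to\bigoplus_j\mathcal B_j,\qquad\mathcal A_\lambda u:=(u-C^j_\lambda u)_j.$$
Each $m_\lambda C^j_\lambda u$ is a holomorphic function of $z_\lambda$. Conversely, if $u\in\E_\lambda(D)$, then $C_\lambda^ju=u$ by Cauchy's formula, because $z_\lambda(\T_j)$ is a small perturbation of the standard torus. Hence restriction gives inclusions
\begin{equation}
\E_\lambda(D)\subset\ker\mathcal A_\lambda\subset\E_\lambda(D_\epsilon).
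\label{sandwich}
\end{equation}
By Proposition \ref{prop:quadric}, all three spaces have dimension four whenever $(g,\lambda f)$ is Zoll. In particular $E:=\ker\mathcal A_{\lambda_*}$ is spanned by $1,N^1,N^2,N^3$.

Let $\chi_j$ be a partition of unity on $M$ subordinate to the $U_j$. Composing $\mathcal A_{\lambda_*}$ with the map $(u_j)\mapsto\sum\chi_ju_j$ gives the identity minus a compact operator. Being left invertible modulo compact operators, $\mathcal A_{\lambda_*}$ has closed and complemented range. So there are a bounded projection $\Pi$ of $\mathcal B$ onto $E$ and a bounded operator $G$ with $G\mathcal A_{\lambda_*}=\mathrm{id}-\Pi$. The holomorphic family
$$S_\lambda:=\Pi+G\mathcal A_\lambda$$
equals the identity at $\lambda_*$, and is thus invertible nearby. On $\ker\mathcal A_\lambda$ it agrees with $\Pi$, whence $\ker\mathcal A_\lambda\subset S_\lambda^{-1}E$. For $\lambda=\lambda_n$ with $n$ large, both spaces have dimension four and therefore coincide. This means that the holomorphic map $\lambda\mapsto\mathcal A_\lambda S_\lambda^{-1}|_E$ vanishes at these $\lambda_n$, and hence identically near $\lambda_*$. By \eqref{sandwich}, the functions $N^k_\lambda:=S_\lambda^{-1}N^k$ belong to $\E_\lambda(D_\epsilon)$. They converge to $N^k$ in $\mathcal B$, and then in $C^1_{\mathrm{loc}}$ because $N^k_\lambda=C^j_\lambda N^k_\lambda$.
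\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:open}]
Fix $0<\epsilon<\epsilon_1<\epsilon_2<\epsilon_0$, and let $N_\lambda$ be given by Lemma \ref{lem:analytic}. On $D_\epsilon\setminus\Delta$ we have
\begin{equation}
N_\lambda^*\Omega=h_\lambda\Upsilon_\lambda
\label{ratio}
\end{equation}
for a holomorphic function $h_\lambda$. By Proposition \ref{prop:quadric}, c), for $\lambda\in I$ close to $\lambda_*$ we have $|h_\lambda-c|<|c|/2$ on $\{\epsilon_1<\varrho<\epsilon_2\}$. By Lemma \ref{lem:extension}, $N_\lambda$ and $h_\lambda$ extend smoothly up to $SS^2$, where $|h_\lambda|\geq|c|/2$, and \eqref{ratio} persists by analytic continuation. On $SS^2$ we thus have
$$F_\lambda N_\lambda=0,\qquad N_\lambda^*\Omega=h_\lambda\omega_\lambda\neq0\quad\text{everywhere}.$$
Therefore $N_\lambda:SS^2\to\C^3$ is a first integral of constant real rank two. Its level sets are compact one-manifolds, so that all orbits are closed. Moreover, $N_\lambda$ is injective on every small disk transverse to the flow, and so an orbit meets such a disk in at most one point. Hence the minimal period $\ell_\lambda$ is locally a first return time, and in particular smooth. The vector field $\ell_\lambda F_\lambda$ generates the required free circle action.
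\end{proof}

%%%%%%%%%%%
\section{Magnetic systems on $S^2$ with infinitely many Zoll energies}
\label{section:4}

Proposition \ref{prop:open} assumes that the accumulation point is itself a Zoll value. In this section we show that this is automatic, the point being that periods cannot blow up, and we complete the proof of Theorem \ref{thm:main}. From now on $A$ denotes the area of $(\Sigma,g)$, and $[f]$ and $[K]=2\pi\chi(\Sigma)/A$ denote the averages of $f$ and $K$.

\begin{prop}
\label{prop:closed}
Let $(g,f)$ be a magnetic system on $S^2$ such that $(g,\lambda_nf)$ is Zoll for a sequence $\lambda_n\to\lambda_*\in\R$ with $\lambda_n\neq\lambda_*$. Then $(g,\lambda_*f)$ is isochronous, and in particular Zoll.
\end{prop}

We first find one orbit of controlled length. The computation is the usual one for the helicity; compare \cite{BK}.

\begin{lem}
\label{lem:mean}
Every Zoll system $(g,f)$ on $S^2$ has an orbit with minimal period $2\pi/\sqrt{[K]+[f]^2}$.
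\end{lem}

\begin{proof}
Put $\Phi:=A[f]$ and write $f\mu_g=\frac{\Phi}{4\pi}K\mu_g+\diff\theta$. The form $\tau:=\alpha+\frac{\Phi}{4\pi}\psi-\pi^*\theta$ satisfies $\diff\tau=-p^*\omega_P$. By Stokes' theorem it has the same integral $a$ over all orbits, and \eqref{fubini} gives
$$a\int_P\omega_P=\int_{SS^2}\tau(F)\,\nu=2\pi A+\tfrac12\Phi^2.$$
The average of $\tau/a$ under the circle action is a connection form for $p$ with differential $-p^*\omega_P/a$. The Euler number of $p$ is $\pm2$, since $\pi_1(SS^2)=\Z_2$. Hence $\int_P\omega_P=2a$, and we obtain $\int_P\omega_P=\sqrt{4\pi A+\Phi^2}$. On the other hand $\int_P\ell\,\omega_P=2\pi A$, by \eqref{fubini} applied to $\alpha$. So the number in the statement is the mean value of the continuous function $\ell$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:closed}]
Let $\phi_\lambda^t$ be the flow of $F_\lambda$, let $\ell_n$ be the minimal period function of $(g,\lambda_nf)$, and set $\ell_*:=2\pi/\sqrt{[K]+\lambda_*^2[f]^2}$. By Lemma \ref{lem:mean}, after passing to a subsequence the closed set
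$$\mathcal O:=\{x\in SS^2\ |\ \text{there are}\ x_n\to x\ \text{with}\ \ell_n(x_n)\to\ell_*\}$$
is not empty. We show that it is open.

Let $x\in\mathcal O$, so that $\phi_{\lambda_*}^{\ell_*}(x)=x$. We can choose small transverse disks $S'\subset S$ through $x$ and $\delta>0$ with the following property: for $y\in S'$ and $\lambda$ near $\lambda_*$ there is exactly one time $t(y,\lambda)\in(\ell_*-\delta,\ell_*+\delta)$ at which the orbit of $y$ meets $S$, and this time is smooth in $(y,\lambda)$. For $n$ large, the set
$$\{y\in S'\ |\ \ell_n(y)=t(y,\lambda_n)\}=\{y\in S'\ |\ |\ell_n(y)-\ell_*|<\delta\}$$
is closed, open and non-empty, and so it equals $S'$. Hence the curves
$$\gamma_{y,\lambda}(\tau):=\pi\big(\phi_\lambda^{\tau\,t(y,\lambda)}(y)\big),\qquad\tau\in[0,1],$$
are closed magnetic geodesics for all $y\in S'$ if $\lambda=\lambda_n$, and then also if $\lambda=\lambda_*$.

We now use a form of the period--energy relation \cite{Gordon}. Shrinking $S'$, we can assume that all these curves avoid a fixed point of $S^2$, in whose complement $f\mu_g=\diff\theta$. There, closed $(g,\lambda f)$-geodesics are the critical points of $\A^\lambda(\gamma):=\mathrm{length}(\gamma)-\lambda\int_\gamma\theta$. Since $\gamma_{y,\lambda_*}$ is critical and its $C^1$-distance from $\gamma_{y,\lambda_n}$ is $O(|\lambda_n-\lambda_*|)$, we get
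$$\A^{\lambda_n}(\gamma_{y,\lambda_n})=\A^{\lambda_*}(\gamma_{y,\lambda_*})-(\lambda_n-\lambda_*)\int_{\gamma_{y,\lambda_*}}\theta+O(|\lambda_n-\lambda_*|^2).$$
The two actions do not depend on $y$, because a functional is constant on a smooth connected family of critical points. Dividing by $\lambda_n-\lambda_*$ and letting $n\to+\infty$, we see that the integral does not depend on $y$ either. Therefore the length $t(y,\lambda_*)$ is constant, equal to $\ell_*$. It follows that $\ell_n\to\ell_*$ in $C^\infty$ near $x$, and $\mathcal O$ is open.

Thus $\mathcal O=SS^2$, and the free circle actions generated by $\ell_nF_{\lambda_n}$ converge in $C^\infty$ to a circle action generated by $\ell_*F_{\lambda_*}$. By a theorem of Palais \cite{Palais}, a smooth action of a compact Lie group on a closed manifold is conjugate to all actions which are sufficiently $C^1$-close to it. Hence the limit action is free.
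\end{proof}

The last ingredient is the low energy rigidity theorem of Asselle and Benedetti.

\begin{thm*}[{\cite[Theorem 1.9]{AB2}}]
Let $(g,f)$ be a magnetic system on $\Sigma$ with $f\not\equiv0$. If $(g,\lambda_nf)$ is Zoll for a sequence $\lambda_n\to+\infty$, then $(g,f)$ is trivial.
\end{thm*}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\Zoll\subset\R$ be the set of all real $\lambda$ for which $(g,\lambda f)$ is Zoll, and let $\Zoll'$ be the closed set of its accumulation points in $\R$. By Propositions \ref{prop:closed} and \ref{prop:open}, every point of $\Zoll'$ is interior to $\Zoll$, and hence to $\Zoll'$. So either $\Zoll=\R$, or $\Zoll'$ is empty. In both cases the infinite set $\Zoll(g,f)$ is unbounded, and the theorem above applies.
\end{proof}

%%%%%%%%%%%
\section{Magnetic systems on $S^2$ with finitely many Zoll energies}
\label{section:5}

In this section we prove that Theorem \ref{thm:main} is sharp. Let $(r,\varphi)$ be spherical coordinates, $y:=\cos r$ the height function, and $g_\circ=\diff r^2+\sin^2r\,\diff\varphi^2$ the round metric. Let $\Leg_m$ be the Legendre polynomial of degree $m\geq1$. For small $\epsilon\neq0$ we set
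\begin{equation}
h:=\epsilon\,(1-y^2)\Leg_m'(y),\qquad g:=(1+h)^2\diff r^2+\sin^2r\,\diff\varphi^2,\qquad f:=\frac1{1+h}.
\label{legendre}
\end{equation}
Since $g=g_\circ+\epsilon(2+h)\Leg_m'(y)\,\diff y^2$, this is a non-trivial real-analytic system on $S^2$, which tends to $(g_\circ,1)$ as $\epsilon\to0$. For even $m$ the metric is one of Zoll's metrics of revolution \cite{Besse}.

\begin{prop}
\label{prop:examples}
For the system \eqref{legendre}, $(g,\lambda f)$ is Zoll if and only if $\Leg_m'\big(\lambda/\sqrt{1+\lambda^2}\big)=0$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:examples}]
For $m=2n+1$ the polynomial $\Leg_m'$ is even and has $2n$ simple zeros in $(-1,1)$. Exactly $n$ of them are positive.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:examples}]
We identify the unit tangent bundles of $g$ and $g_\circ$ by multiplying the $\partial_r$-component by $1+h$. This bundle map equals $\mathrm{id}+\epsilon\Leg_m'(y)\,\diff y\otimes\nabla^{g_\circ}y$, and is therefore smooth at the poles. If $\theta$ is the angle with $\partial_r$, the equations of motion of $(g,\lambda f)$ read
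$$(1+h)\,\dot r=\cos\theta,\qquad\dot\varphi=\frac{\sin\theta}{\sin r},\qquad(1+h)\,\dot\theta=\lambda-\cot r\,\sin\theta.$$
Hence
$$(1+h)F_\lambda=F^\circ+kR,$$
where $F^\circ$ generates the flow $\phi^t$ of $(g_\circ,\lambda)$, $R$ generates the rotations $R^t$ of $SS^2$ around the axis, and $k$ is the smooth one-form $h\,\diff\varphi$ regarded as a function on $SS^2$. As $[R,F^\circ]=0$ and $Rk=0$, the flow of $(1+h)F_\lambda$ at time $t$ is $\phi^t$ followed by the rotation by the angle $\int_0^tk\circ\phi^\tau\diff\tau$.

The flow $\phi^t$ has period $\ell:=2\pi/\sqrt{1+\lambda^2}$. The orbit of $x\in SS^2$ projects to the boundary of a round disk $\mathbb D_x$ of radius $\arccos\xi$, where $\xi:=\lambda/\sqrt{1+\lambda^2}$. Let $y_x$ be the height of its center. The mean of the spherical harmonic $\Leg_m(y)$ over the concentric circle of radius $\arccos t$ is $\Leg_m(t)\Leg_m(y_x)$. Using Stokes' theorem and, twice, the equation $((1-y^2)\Leg_m')'=-m(m+1)\Leg_m$, we find that the angle at time $\ell$ is
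\begin{align*}
\Theta(x)=\int_{\partial\mathbb D_x}h\,\diff\varphi&=\epsilon\,m(m+1)\int_{\mathbb D_x}\Leg_m(y)\,\mu_{g_\circ}\\
&=2\pi\epsilon\,m(m+1)\,\Leg_m(y_x)\int_\xi^1\Leg_m(t)\,\diff t=2\pi\epsilon\,(1-\xi^2)\,\Leg_m'(\xi)\,\Leg_m(y_x).
\end{align*}

If $\Leg_m'(\xi)=0$, then $\Theta\equiv0$, and the rotation invariant function $G:=\frac1\ell\int_0^\ell t\,k\circ\phi^t\,\diff t$ solves $F^\circ G=k$. The diffeomorphism $x\mapsto R^{G(x)}(x)$ conjugates $\phi^t$ to the flow of $(1+h)F_\lambda$, so that $(g,\lambda f)$ is Zoll.

If $\Leg_m'(\xi)\neq0$, choose $x$ with $|y_x|<1$ and $\Theta(x)/2\pi$ irrational. The orbit of $x$ contains a dense subset of the circle $\{R^t(x)\}$. If it were closed it would coincide with this circle, and $\partial\mathbb D_x$ would be a parallel. This contradicts $|y_x|<1$.
\end{proof}

%%%%%%%%%%%
\section{Isochronous magnetic systems}
\label{section:6}

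We finally prove Theorem \ref{thm:iso}. Let $(g,f)$ be isochronous with period $\ell$. Reversing time, we may replace $f$ by $-f$. The arguments for the sphere and for the other surfaces are independent of each other. On the sphere we show that the integrals of Section \ref{section:2} are linear in the velocity, using the fibrewise Fourier analysis of Guillemin and Kazhdan \cite{GK}.

\begin{lem}
\label{lem:even}
Let $u=\sum_{k\in\Z}u_k$, with $Vu_k=iku_k$, be a smooth complex first integral of an isochronous system. Then
$$\sum_{k\ \mathrm{even}}k\int_{S\Sigma}f\,|u_k|^2\,\nu=0.$$
\end{lem}

\begin{proof}
We have $\pi^*(f\mu_g)=\omega+\diff\alpha$ and $\diff u\wedge\omega=(Fu)\nu=0$. By Stokes' theorem, \eqref{fubini} and the constancy of $\ell$,
$$\int_{S\Sigma}f\,\bar u\,Vu\ \nu=\int_{S\Sigma}\bar u\,\diff u\wedge\diff\alpha=\int_{S\Sigma}\alpha\wedge\diff\bar u\wedge\diff u=\ell\int_P\diff\bar u\wedge\diff u=0.$$
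This says that $\sum_kk\int f|u_k|^2\nu=0$. Next, the function $u^*(v):=\overline{u(-v)}$ is annihilated by the divergence-free field $F^-:=X-fV$, while $F^-u=-2fVu$. Therefore
$$2\int_{S\Sigma}f\,u^*\,Vu\ \nu=-\int_{S\Sigma}F^-(u^*u)\,\nu=0,$$
that is, $\sum_k(-1)^kk\int f|u_k|^2\nu=0$. It remains to add the two identities.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iso} for $\Sigma=S^2$]
We can assume that $f\geq0$, so that $U:=\{f>0\}$ is not empty. Let $u$ be the restriction to $SS^2$ of a linear combination of $N^1,N^2,N^3$. It extends to each fibre of $D$ with at most a simple pole at the origin, whence $u_k=0$ for $k<-1$. By Lemma \ref{lem:even}, $u_k$ vanishes over $U$ for all even $k\geq2$. In Fourier modes the equation $Fu=0$ reads
$$\tfrac12(X-iH)u_{k-1}+\tfrac12(X+iH)u_{k+1}+ikfu_k=0,$$
and so $u_k$ vanishes over $U$ also for all odd $k\geq3$. Thus $u=u_0+g(Y,v)$ over $U$, for a complex vector field $Y$. Splitting $Fu=0$ into its even and odd parts in $v$, we get
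$$g(\nabla_vY,v)=0,\qquad\diff u_0=\iota_Y(f\mu_g).$$
Hence $\re Y$ and $\im Y$ are Killing fields which preserve $f\mu_g$, and therefore $f$.

If $Y$ vanishes on an open set, then so does $u_{-1}$, and the combination is trivial by Proposition \ref{prop:quadric}, b). So on each component of $U$ the real Killing fields preserving $f$ form a space of dimension at least three. Those which vanish at a given point form a subspace of dimension at most one, so that these fields span every tangent plane. It follows that $K$ and $f$ are locally constant on $U$. A component of $U$ is then closed as well as open, and $U=S^2$.
\end{proof}

In positive genus we average the isoperimetric inequality over the orbits. For a two-form $\eta$ on $\Sigma$ and a contractible closed curve $\gamma$, let $\eta(\gamma)$ be the integral of $\eta$ over a capping disk; it is well defined because $\pi_2(\Sigma)=0$. We need the following facts, due to Benedetti and Kang, which we state in our sign conventions.

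\begin{thm*}[{\cite[Proposition 1.3 and Theorem 1.9]{BK}}]
Let $(g,f)$ be a Zoll system on a surface of positive genus with $[f]\geq0$. Then $[f]>0$ and $[K]+[f]^2>0$. The tangent lift of each prime $(g,f)$-geodesic $\gamma$ is freely homotopic to a positively oriented fibre of $S\Sigma$, and
$$\mathrm{length}(\gamma)-(f\mu_g)(\gamma)=\frac{2\pi}{[f]+\kappa},\qquad\kappa:=\sqrt{[K]+[f]^2}.$$
\end{thm*}

\begin{proof}[Proof of Theorem \ref{thm:iso} for $\Sigma\neq S^2$]
We can assume that $[f]\geq0$. Let $\langle\cdot\rangle$ denote the average over $\gamma\in P$ with respect to $\omega_P$. By \eqref{fubini} we have $\int_P\omega_P=2\pi A/\ell$, and for every function $u$ on $S\Sigma$
\begin{equation}
\Big\langle\int_\gamma u\,\diff t\Big\rangle=\frac{\ell}{2\pi A}\int_{S\Sigma}u\,\nu.
\label{average}
\end{equation}
The right-hand side vanishes if $u$ is given by a one-form on $\Sigma$. Hence $\langle\eta(\gamma)\rangle$ vanishes for exact $\eta$, and there is $a\in\R$ such that $\langle\eta(\gamma)\rangle=\frac aA\int_\Sigma\eta$ for all $\eta$. As the orbits are homotopic to a fibre, the Gauss--Bonnet formula reads $\int_\gamma f\,\diff t+(K\mu_g)(\gamma)=2\pi$. Averaging this identity and the one in the theorem above, we obtain
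$$[f]\,\ell+[K]\,a=2\pi,\qquad\ell-[f]\,a=\frac{2\pi}{[f]+\kappa}.$$
The unique solution is $\ell=2\pi/\kappa$, $a=2\pi/(\kappa(\kappa+[f]))$, and it satisfies
\begin{equation}
\ell^2=4\pi a-[K]\,a^2.
\label{equality}
\end{equation}

Let $g_0$ be the metric of constant curvature $[K]\leq0$ and area $A$ which is conformal to $g$. For a contractible closed curve $\gamma$ let $\ell_0(\gamma)$ be its $g_0$-length, and let $a_0(\gamma):=\mu_{g_0}(\gamma)$. The isoperimetric inequality in the universal cover gives
\begin{equation}
\ell_0^2-4\pi a_0+[K]\,a_0^2\geq0.
\label{isoperimetric}
\end{equation}
This holds also for curves with self-intersections: approximate the lift by a generic polygon, split it into simple loops, and use that $t\mapsto\sqrt{4\pi t-[K]t^2}$ is increasing and subadditive on $[0,+\infty)$.

By conformality, $|v|_{g_0}^2=\mu_{g_0}/\mu_g$ for $v\in S\Sigma$, and this function has mean one. We now use in turn \eqref{average}, the Cauchy--Schwarz inequality, \eqref{isoperimetric}, Jensen's inequality together with $\langle a_0\rangle=a$, and \eqref{equality}:
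$$\ell^2=\ell\,\Big\langle\int_\gamma|\dot\gamma|^2_{g_0}\diff t\Big\rangle\geq\langle\ell_0^2\rangle\geq\big\langle4\pi a_0-[K]\,a_0^2\big\rangle\geq4\pi a-[K]\,a^2=\ell^2.$$
So equality holds throughout. The first equality case says that the conformal factor is constant along every orbit. Since orbits start in all directions, it is constant, and $g=g_0$. The second one says that every orbit minimizes the left-hand side of \eqref{isoperimetric} among contractible closed curves. By the first variation formula its geodesic curvature is constant. Thus $f$ is constant along every orbit, and hence on $\Sigma$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Andreotti}
A.~Andreotti.
\newblock Th\'eor\`emes de d\'ependance alg\'ebrique sur les espaces complexes pseudo-concaves.
\newblock {\em Bull. Soc. Math. France}, 91:1--38, 1963.

\bibitem{AB1}
L.~Asselle and G.~Benedetti.
\newblock Integrable magnetic flows on the two-torus: {Z}oll examples and systolic inequalities.
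\newblock {\em J. Geom. Anal.}, 31, 2021. arXiv:1909.13821.

\bibitem{AB2}
L.~Asselle and G.~Benedetti.
\newblock Normal forms for strong magnetic systems on surfaces: trapping regions and rigidity of {Z}oll systems.
\newblock {\em Ergodic Theory Dynam. Systems}, 42, 2022. Numbering as in arXiv:2003.09141.

\bibitem{ABB}
L.~Asselle, G.~Benedetti, and M.~Berti.
\newblock Zoll magnetic systems on the two-torus: a {N}ash--{M}oser construction.
\newblock {\em Adv. Math.}, 452, 2024. arXiv:2304.02765.

\bibitem{AL}
L.~Asselle and C.~Lange.
\newblock On the rigidity of {Z}oll magnetic systems on surfaces.
\newblock {\em Nonlinearity}, 33, 2020. Numbering as in arXiv:1910.03285.

\bibitem{BHPV}
W.~Barth, K.~Hulek, C.~Peters, and A.~Van~de Ven.
\newblock {\em Compact complex surfaces}.
\newblock Springer, second edition, 2004.

\bibitem{BBS}
G.~Benedetti, J.~Bimmermann, and S.~Sanjay.
\newblock On the rigidity of {H}amiltonians which are {Z}oll near a minimum, with an application to magnetic systems and almost-{K}\"ahler manifolds.
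\newblock arXiv:2604.06951, 2026.

\bibitem{BK}
G.~Benedetti and J.~Kang.
\newblock On a systolic inequality for closed magnetic geodesics on surfaces.
\newblock {\em J. Symplectic Geom.}, 20, 2022. Numbering as in arXiv:1902.01262.

\bibitem{Besse}
A.~L. Besse.
\newblock {\em Manifolds all of whose geodesics are closed}.
\newblock Springer, 1978.

\bibitem{BLP}
J.~Bohr, T.~Lefeuvre, and G.~P. Paternain.
\newblock Invariant distributions and the transport twistor space of closed surfaces.
\newblock {\em J. Lond. Math. Soc.}, 109, 2024. arXiv:2301.07391.

\bibitem{BP1}
J.~Bohr and G.~P. Paternain.
\newblock The transport {O}ka--{G}rauert principle for simple surfaces.
\newblock {\em J. \'Ec. polytech. Math.}, 10:727--769, 2023.

\bibitem{BP2}
J.~Bohr and G.~P. Paternain.
\newblock Zoll magnetic structures and ruled surfaces.
\newblock arXiv:2606.25173, 2026.

\bibitem{EH}
C.~L. Epstein and G.~M. Henkin.
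\newblock Stability of embeddings for pseudoconcave surfaces and their boundaries.
\newblock {\em Acta Math.}, 185:161--237, 2000.

\bibitem{Gordon}
W.~B. Gordon.
\newblock On the relation between period and energy in periodic dynamical systems.
\newblock {\em J. Math. Mech.}, 19:111--114, 1969.

\bibitem{Guillemin}
V.~Guillemin.
\newblock The {R}adon transform on {Z}oll surfaces.
\newblock {\em Adv. Math.}, 22:85--119, 1976.

\bibitem{GK}
V.~Guillemin and D.~Kazhdan.
\newblock Some inverse spectral results for negatively curved 2-manifolds.
\newblock {\em Topology}, 19:301--312, 1980.

\bibitem{Hormander}
L.~H\"ormander.
\newblock {\em The analysis of linear partial differential operators I}.
\newblock Springer, second edition, 1990.

\bibitem{KO}
S.~Kobayashi and T.~Ochiai.
\newblock Characterizations of complex projective spaces and hyperquadrics.
\newblock {\em J. Math. Kyoto Univ.}, 13:31--47, 1973.

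\bibitem{KP}
E.~A. Kudryavtseva and S.~A. Podlipaev.
\newblock Superintegrable {B}ertrand magnetic geodesic flows.
\newblock arXiv:2001.05067, 2020.

\bibitem{LM1}
C.~LeBrun and L.~J. Mason.
\newblock Zoll manifolds and complex surfaces.
\newblock {\em J. Differential Geom.}, 61:453--535, 2002.

\bibitem{LM2}
C.~LeBrun and L.~J. Mason.
\newblock Zoll metrics, branched covers, and holomorphic disks.
\newblock {\em Comm. Anal. Geom.}, 18:475--502, 2010.

\bibitem{Palais}
R.~S. Palais.
\newblock Equivalence of nearby differentiable actions of a compact group.
\newblock {\em Bull. Amer. Math. Soc.}, 67:362--364, 1961.

\end{thebibliography}

\end{document}
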